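\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pt}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof for the Chern-Simons-Dirac system in $L^p$]
{A short proof of global well-posedness in $L^p$ for the
one dimensional Chern-Simons-Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Machihara and Ogawa proved that the Chern-Simons-Dirac system in $1+1$
dimensions is globally well-posed in $L^p$, including the critical
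space $L^1$. We give a short self-contained proof. A single contraction,
in a weighted supremum norm built from the data, yields existence,
uniqueness and Lipschitz dependence on any time interval, for data of any
size and for all $p$ at once. No small data theory, non-concentration
estimate or continuation argument is needed. The non-null case is deduced
from the null case.
\end{abstract}

\maketitle

\section{The Chern-Simons-Dirac system on the line}

This paper concerns the Cauchy problem
\begin{equation}\label{CSD}
\left\{
\begin{aligned}
 &i\gamma^\mu(\pt_\mu-iA_\mu)\psi=m\psi,\\
 &\pt_tA_1-\pt_xA_0=\psi^*\alpha\psi,\\
 &\pt_tA_0-\pt_xA_1=0,\\
 &(\psi,\A)|_{t=0}=(\psi^0,\A^0)
\end{aligned}
\right.
\end{equation}
for a spinor $\psi={}^t(\psi_1,\psi_2)\in\CC^2$ and a gauge field
$\A={}^t(A_0,A_1)\in\R^2$, both functions of $t\ge0$ and $x\in\R$.
Here $m>0$, $(\pt_0,\pt_1)=(\pt_t,\pt_x)$, $\psi^*$ is the conjugate
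transpose of $\psi$, and
\[
\gamma^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma^1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The matrix $\alpha$ is $\gamma^0$ or $-i\gamma^1$ (the null case), or the
identity matrix $\Id$ (the non-null case).

The system is a simplified version of the Chern-Simons-Dirac model in
$1+2$ dimensions. Without the mass it is invariant under
$(\psi,\A)\mapsto\sigma(\psi,\A)(\sigma t,\sigma x)$, so the spaces
$\dot H^{-1/2}$ and $L^1$ are critical. For $\alpha=\gamma^0$, Huh
\cite{H1} proved local well-posedness in $L^2$ and global well-posedness in
$H^1$. Bournaveas, Candy and Machihara \cite{BCM} obtained local
well-posedness in $H^s\times H^r$ for $-1/2<r\le s\le r+1$, and global
well-posedness if in addition $s\ge0$. Machihara and Ogawa \cite{MO} turned
to the Lebesgue spaces and reached the critical space $L^1$. Our purpose is
to give a simpler proof of their two theorems.

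Let $S_T=[0,T]\times\R$. A \emph{weak solution} on $S_T$ is a pair
$(\psi,\A)\in C([0,T];L^1_\loc)$ with the prescribed initial value such that
the nonlinear terms $\gamma^\mu A_\mu\psi$ and $\psi^*\alpha\psi$ are in
$L^1_\loc(S_T)$ and the equations hold in the sense of distributions. It is
\emph{global} if this holds for every $T>0$. By $C([0,T];L^\infty)$ we mean
the bounded, weak-$*$ continuous functions, with the norm
$\sup_t\|u(t)\|_{L^\infty}$, and $C([0,T];L^p\cap L^\infty)$ is the
intersection of this space with $C([0,T];L^p)$.

\begin{thm}[the null case]\label{thm:null}
Let $\alpha\in\{\gamma^0,-i\gamma^1\}$, $1\le p\le\infty$ and
$(\psi^0,\A^0)\in L^p\times L^p$. Then \eqref{CSD} has a global weak
solution with
\begin{equation}\label{class}
 \psi,\ \A\in C([0,\infty);L^p),\qquad
 \psi^*\alpha\psi,\ \gamma^\mu A_\mu\psi\in L^p_\loc([0,\infty);L^p).
\end{equation}
\begin{enumerate}
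\item It is the only weak solution with these data. In particular it is
unique in the class \eqref{class}.
\item For each $T>0$, the solution map is Lipschitz continuous from every
bounded subset of $L^p\times L^p$ into $C([0,T];L^p)\times C([0,T];L^p)$.
\end{enumerate}
\end{thm}

\begin{thm}[the non-null case]\label{thm:nonnull}
Let $\alpha=\Id$, $1\le p\le\infty$ and
$(\psi^0,\A^0)\in(L^p\cap L^\infty)\times L^p$. Then \eqref{CSD} has exactly
one global weak solution, and
\[
 \psi\in C([0,\infty);L^p\cap L^\infty),\qquad \A\in C([0,\infty);L^p).
\]
For each $T>0$, the solution map is Lipschitz continuous from every bounded
subset of $(L^p\cap L^\infty)\times L^p$ into
$C([0,T];L^p\cap L^\infty)\times C([0,T];L^p)$.
\end{thm}

\noindent{\bf Remark.}
These are Theorems 1.1 and 1.2 of \cite{MO}, where the interaction term is
abbreviated to $\A\psi$. We have made two points of interpretation
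explicit. Continuity in time with values in $L^\infty$ is weak-$*$
continuity, and the Lipschitz constant depends on $T$ and on the size of the
data. At the end of the paper we prove that norm continuity in $L^\infty$
holds exactly when the data concerned are uniformly continuous, and that no
global Lipschitz constant exists. Our argument also gives somewhat more than
that of \cite{MO}: uniqueness holds among all weak solutions, and even for
$p=1$ the Lipschitz constant depends on the data only through their norm.

\medskip
The proof in \cite{MO} treats $p>1$ and $p=1$ separately. For $p=1$ it
constructs local solutions for small data, patches them together, proves
uniqueness by localization, and then rules out concentration of the $L^1$
norm in order to continue the solution. The non-null case requires a second
iteration scheme.

We proceed differently. Let $h\ge1$ dominate the data pointwise. We measure
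the right and left moving parts of the solution against
\[
 h(x\mp t)\exp\Big(\lambda\int_{x-t}^{x+t}h(y)\,dy\Big).
\]
Integrating a null interaction along a characteristic then gains a factor
$1/\lambda$, however large or concentrated the data are. This factor takes
the place of the power of $T$ that is missing when $p=1$. If the unknowns
in the nonlinear terms are truncated at a fixed multiple of $h(x\mp t)$, the
problem becomes a contraction on the whole weighted space for large
$\lambda$. An a priori bound shows that the truncation never acts.

The ingredients have earlier sources. That a real potential drops out of the
equation for the modulus of the spinor was observed by Delgado \cite{D} and
developed by Candy \cite{C}. Our bound \eqref{intrinsic} is a local version,
for weak solutions, of the intrinsic $L^\infty$ estimate of \cite{MO}. Huh
\cite{H2} derived similar pointwise bounds for the Gross-Neveu model by
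means of integrating factors; see also \cite{ZZ}. The use of travelling wave
majorants for null systems in $L^1$ goes back to Tartar \cite{T}, whose
method is revisited in \cite{BS}. The closest earlier simplification that we
know is due to Selberg \cite{S}. He used norms defined by such majorants for
the Thirring and Gross-Neveu models in $L^2$, with a local theory under a
smallness condition followed by continuation. Exponential weights in fixed
point arguments are due to Bielecki \cite{B}, and truncation is a standard
device. What we add is the weight above and its combination with a
truncation that preserves Delgado's cancellation. No result from these
papers is assumed.

Section 2 contains the diagonal form of the system and the weighted bilinear
estimate, and Section 3 the a priori bound. Theorems \ref{thm:null} and
\ref{thm:nonnull} are proved in Sections 4 and 5. Throughout, $T>0$ is
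arbitrary, $|\cdot|$ is the Euclidean norm, and pointwise relations hold
almost everywhere.

\section{Weighted bilinear estimate}

In the variables $\psi_\pm=\psi_1\pm\psi_2$ and $A_\pm=A_0\mp A_1$ of
\cite{BCM,MO}, the system reads
\begin{equation}\label{diag}
 (\pt_t\pm\pt_x)\psi_\pm=iA_\mp\psi_\pm-im\psi_\mp,\qquad
 (\pt_t\pm\pt_x)A_\pm=\mp P(\psi).
\end{equation}
From now on $\psi$ stands for $(\psi_+,\psi_-)$. For
$\alpha=\gamma^0,\ -i\gamma^1,\ \Id$ the coupling $P(\psi)$ equals,
respectively,
\[
 \re(\psi_+\overline{\psi_-}),\qquad \im(\psi_+\overline{\psi_-}),\qquad
 \tfrac12(|\psi_+|^2+|\psi_-|^2).
\]
We group the unknowns by their direction of propagation. Put
$U_\pm=(\psi_\pm,A_\pm)\in\CC\times\R$ and $U=(U_+,U_-)$, and write
\eqref{diag} as
\[
 (\pt_t\pm\pt_x)U_\pm=N_\pm(U),\qquad U(0)=U^0.
\]
We allow any continuous coupling $P:\CC^2\to\R$. Weak solutions are defined
as before, with $N(U)\in L^1_\loc(S_T)$. We say that $P$ satisfies the
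\emph{null condition} with constant $L$ if
\begin{equation}\label{null}
 P(0)=0,\qquad
 |P(\psi)-P(\phi)|\le L\sum_\pm(1+|\psi_\mp|+|\phi_\mp|)\,|\psi_\pm-\phi_\pm|.
\end{equation}
The first two couplings satisfy it with $L=1$. The product $A_\mp\psi_\pm$
also pairs opposite signs, so \eqref{null} implies that $N(0)=0$ and that
both $|N_+(U)-N_+(V)|$ and $|N_-(U)-N_-(V)|$ are at most
\begin{equation}\label{Nlip}
 L'\sum_\pm(1+|U_\mp|+|V_\mp|)\,|U_\pm-V_\pm|,\qquad L'=1+m+L.
\end{equation}

Integration along the characteristics is denoted by
\[
 J_\pm F(t,x)=\int_0^tF\big(s,x\mp(t-s)\big)\,ds.
\]

\begin{lem}\label{lem:transport}
Let $f\in L^1_\loc(\R)$ and $F\in L^1_\loc(S_T)$. Then
$u=f(x\mp t)+J_\pm F$ is the only distributional solution in
$C([0,T];L^1_\loc)$ of $(\pt_t\pm\pt_x)u=F$, $u(0)=f$. If $f\in L^p(\R)$ and
$F\in L^p(S_T)$, then $u\in C([0,T];L^p)$.
\end{lem}

\begin{prf}{Lemma \ref{lem:transport}}
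For $v(t,y)=u(t,y\pm t)$ the problem becomes $\pt_tv=F(t,y\pm t)$, $v(0)=f$,
whose only solution is $f(y)+\int_0^tF(s,y\pm s)\,ds$. Continuity of $u$ in
$L^1_\loc$, and in $L^p$ for $p<\infty$, follows from Minkowski's inequality
and the continuity of translations. For $p=\infty$, the function $u$ is
bounded and continuous in $L^1_\loc$, hence weak-$*$ continuous.
\end{prf}

Set $EU^0=(U^0_+(x-t),U^0_-(x+t))$ and $JF=(J_+F_+,J_-F_-)$. The Cauchy
problem then takes the form
\begin{equation}\label{integral}
 U=EU^0+JN(U).
\end{equation}
For a compact interval $I$, let
\[
 \Omega=\Omega(I)=\{(t,x)\in S_T:\ [x-t,x+t]\subset I\}.
\]
Backward characteristics from points of $\Omega$ stay in $\Omega$, and
$J_\pm$ is bounded on $L^1(\Omega)$ by Fubini's theorem. A \emph{solution on
$\Omega$} is a measurable $U$ with $N(U)\in L^1(\Omega)$ which satisfies
\eqref{integral} on $\Omega$. By Lemma \ref{lem:transport}, and up to null
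sets, $U$ is a weak solution on $S_T$ if and only if it is a solution on
every $\Omega(I)$.

Now fix $I$, a measurable function $h$ and a number $M$ such that
\begin{equation}\label{h}
 h\ge1\ \text{ on }I,\qquad \int_Ih\le M.
\end{equation}
On $\Omega$ define
\[
 h_\pm(t,x)=h(x\mp t),\qquad H(t,x)=\int_{x-t}^{x+t}h(y)\,dy.
\]
Along a characteristic $t\mapsto(t,y\pm t)$, the function $h_\pm$ is
constant, while $H$ is absolutely continuous, starts from $0$ and has
derivative $2h_\mp$. In particular
\begin{equation}\label{cross}
 J_\pm h_\mp=H/2\le M/2.
\end{equation}
For $\lambda>0$, let $X_\lambda$ be the Banach space of pairs $F=(F_+,F_-)$
of scalar or vector valued measurable functions on $\Omega$ with finite norm
\[
 \|F\|_{X_\lambda}=\max_\pm\,\esssup_\Omega\frac{|F_\pm|}{h_\pm e^{\lambda H}}.
\]
We also record that, by the change of variables $(t,x)\mapsto(x-t,x+t)$,
\begin{equation}\label{product}
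 \|f(x-t)g(x+t)\|_{L^p(\R^2)}=2^{-1/p}\|f\|_{L^p}\|g\|_{L^p}.
\end{equation}

\begin{lem}\label{lem:bilinear}
Let $F\in X_\lambda$, and let $G=(G_+,G_-)$ be measurable with
$|G_\pm|\le h_-|F_+|+h_+|F_-|$. Then $G\in L^1(\Omega)$ and
\[
 \|JG\|_{X_\lambda}\le\lambda^{-1}\|F\|_{X_\lambda}.
\]
\end{lem}

\begin{prf}{Lemma \ref{lem:bilinear}}
We have $|G_\pm|\le2h_+h_-e^{\lambda H}\|F\|_{X_\lambda}$, which is
integrable by \eqref{product}. Along $t\mapsto(t,y\pm t)$, the function
$2h_\mp e^{\lambda H}$ is the derivative of $\lambda^{-1}e^{\lambda H}$.
Therefore
\[
 J_\pm\big(2h_+h_-e^{\lambda H}\big)=\lambda^{-1}h_\pm\big(e^{\lambda H}-1\big)
 \le\lambda^{-1}h_\pm e^{\lambda H}.\qedhere
\]
\end{prf}

\section{Pointwise estimate for the Dirac and gauge parts}

We first state Delgado's cancellation in a form that needs no smoothness.

\begin{lem}\label{lem:modulus}
Suppose that $u=f(x\mp t)+J_\pm(iau+F)$ on $\Omega$, where $f\in L^1(I)$,
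$a$ is real valued, and $au,F\in L^1(\Omega)$. Then
$|u|\le|f(x\mp t)|+J_\pm|F|$.
\end{lem}

\begin{prf}{Lemma \ref{lem:modulus}}
For almost every $y$, the function $u(t,y\pm t)$ agrees for almost every $t$
with an absolutely continuous function $z(t)$ such that $z(0)=f(y)$ and
$z'=iaz+F$ along the characteristic. Since $a$ is real,
\[
 \frac{d}{dt}\sqrt{|z|^2+\varepsilon}
 =\frac{\re(\bar zF)}{\sqrt{|z|^2+\varepsilon}}\le|F|.
\]
Integrate and let $\varepsilon\downarrow0$.
\end{prf}

The cancellation survives if $U_+$ and $U_-$ are multiplied by real factors
inside $N$. For $\rho=(\rho_+,\rho_-)$ we write
$\rho U=(\rho_+U_+,\rho_-U_-)$.

\begin{prop}\label{prop:apriori}
Assume \eqref{h} and $|U^0|\le h$ on $I$. Let $\rho_\pm:\Omega\to[0,1]$ be
measurable, and suppose that
\[
 N(\rho U)\in L^1(\Omega),\qquad U=EU^0+JN(\rho U)\quad\text{on }\Omega.
\]
Then, for any coupling $P$,
\begin{equation}\label{intrinsic}
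 |\psi_\pm(t,x)|\le|\psi^0_\pm(x\mp t)|+mMe^{2mM}\quad\text{on }\Omega.
\end{equation}
If $P$ satisfies \eqref{null}, then also
\begin{equation}\label{apriori}
 |U_\pm|\le Kh_\pm\quad\text{on }\Omega,
\end{equation}
where $K\ge1$ depends only on $m$, $L$ and $M$.
\end{prop}

\begin{prf}{Proposition \ref{prop:apriori}}
The equation shows that $U\in L^1(\Omega)$. Lemma \ref{lem:modulus}, with
$a=\rho_+\rho_-A_\mp$ and $F=-im\rho_\mp\psi_\mp$, gives
\begin{equation}\label{linear}
 |\psi_\pm|\le|\psi_\pm^0(x\mp t)|+mJ_\pm|\psi_\mp|.
\end{equation}
Insert this inequality into itself once. By \eqref{cross} and the identity
\[
 J_\pm J_\mp F(t,x)=\frac12\int_0^t\int_{x-t+s}^{x+t-s}F(s,y)\,dy\,ds,
\]
we get
$|\psi_\pm|\le h_\pm+\frac12mM+\frac12m^2\|\psi_\pm\|_{L^1(\Omega)}$.
Since $h\ge1$, it follows that $\psi\in X_{2m}$, and that Lemma
\ref{lem:bilinear} applies with $F=\psi$ and $G_\pm=|\psi_\mp|$. Then
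\eqref{linear} yields $\|\psi\|_{X_{2m}}\le1+\frac12\|\psi\|_{X_{2m}}$, and
hence
\[
 |\psi_\pm|\le\kappa h_\pm,\qquad\kappa=2e^{2mM}.
\]
Using this and \eqref{cross} on the right of \eqref{linear}, we obtain
\eqref{intrinsic}.

If \eqref{null} holds, then $|P(\rho\psi)|\le4L\kappa^2h_+h_-$. So by
\eqref{cross},
\[
 |A_\pm|\le h_\pm+4L\kappa^2h_\pm J_\pm h_\mp\le(1+2L\kappa^2M)h_\pm .
\]
This proves \eqref{apriori} with $K=\kappa+1+2L\kappa^2M$.
\end{prf}

\section{Global well-posedness for the null case}

In this section $P$ is any coupling that satisfies \eqref{null}.

\subsection{The contraction}
The exponent $p$ plays no part in the main step.

\begin{prop}\label{prop:main}
Assume \eqref{h} and $|U^0|\le h$ on $I$. Then there is exactly one solution
$U$ on $\Omega$ with data $U^0$, and $|U_\pm|\le Kh_\pm$. If $V$ is the
solution with data $V^0$, where $|V^0|\le h$ and $|U^0-V^0|\le\delta h$ on
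$I$ for some $\delta\ge0$, then
\[
 |U_\pm-V_\pm|\le C\delta h_\pm\quad\text{on }\Omega,\qquad C=C(m,L,M).
\]
\end{prop}

\begin{prf}{Proposition \ref{prop:main}}
Take $K$ from Proposition \ref{prop:apriori} and define
\[
 \Pi U=\rho U,\qquad \rho_\pm=\frac{Kh_\pm}{\max\{Kh_\pm,|U_\pm|\}}.
\]
At each point of $\Omega$, the map $U_\pm\mapsto(\Pi U)_\pm$ is the nearest
point projection onto the Euclidean ball of radius $Kh_\pm$, so it is
$1$-Lipschitz. Since $1+2Kh_\pm\le3Kh_\pm$, the bound \eqref{Nlip} gives
\[
 |N_\pm(\Pi U)-N_\pm(\Pi V)|\le3KL'\big(h_-|U_+-V_+|+h_+|U_--V_-|\big).
\]
Choose $\lambda=6KL'$. By Lemma \ref{lem:bilinear} and $N(0)=0$, for all
$U,V\in X_\lambda$ we have $N(\Pi U)\in L^1(\Omega)$ and
\begin{equation}\label{contraction}
 \|JN(\Pi U)-JN(\Pi V)\|_{X_\lambda}\le\tfrac12\|U-V\|_{X_\lambda}.
\end{equation}
As $\|EU^0\|_{X_\lambda}\le1$, the map $U\mapsto EU^0+JN(\Pi U)$ is a
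contraction of $X_\lambda$ into itself, and has exactly one fixed point.

By Proposition \ref{prop:apriori} the fixed point satisfies
$|U_\pm|\le Kh_\pm$. Thus $\Pi U=U$, and $U$ is a solution on $\Omega$.
Conversely, by the same proposition with $\rho_\pm=1$, every solution on
$\Omega$ satisfies $|U_\pm|\le Kh_\pm$. It therefore lies in $X_\lambda$ and
is the fixed point.

Finally, for the two solutions $U$ and $V$, \eqref{contraction} gives
$\|U-V\|_{X_\lambda}\le\delta+\frac12\|U-V\|_{X_\lambda}$. This is the last
assertion, with $C=2e^{\lambda M}$.
\end{prf}

\subsection{Passage to $L^p$}
It remains to choose $h$.

\begin{thm}\label{thm:general}
For every $U^0\in L^1_\loc(\R)$, the system \eqref{diag} has exactly one weak
solution $U$ on $S_T$. If $1\le p\le\infty$ and $U^0\in L^p$, then
$U\in C([0,T];L^p)$ and $N(U)\in L^p(S_T)$. If
$\|U^0\|_{L^p},\|V^0\|_{L^p}\le R$, the corresponding solutions satisfy
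\begin{equation}\label{lip}
 \sup_{0\le t\le T}\|U(t)-V(t)\|_{L^p}\le C\|U^0-V^0\|_{L^p},\qquad
 C=C(m,L,p,T,R).
\end{equation}
\end{thm}

\begin{prf}{Theorem \ref{thm:general}}
Proposition \ref{prop:main} with $h=1+|U^0|$ gives a unique solution on
$\Omega([-n,n])$ for each $n$. By uniqueness these solutions extend one
another, and the first assertion follows.

To prove \eqref{lip}, let $I_j=[(j-1)T,(j+2)T]$ for $j\in\mathbb Z$, so that
$\Omega(I_j)$ contains $[0,T]\times[jT,(j+1)T]$. On $I_j$ take
\[
 h=1+|U^0|+|V^0|+\frac{|U^0-V^0|}{\delta_j},\qquad
 \delta_j=\|U^0-V^0\|_{L^p(I_j)},
\]
omitting the last term of $h$ if $\delta_j=0$. Then
$\|h\|_{L^p(I_j)}\le(3T)^{1/p}+2R+1$. By H\"older's inequality, \eqref{h}
holds for every $j$ with the same constant
\begin{equation}\label{M}
 M=3T+(3T)^{1-1/p}(2R+1).
\end{equation}
Proposition \ref{prop:main} gives, with $C$ independent of $j$,
\begin{equation}\label{local}
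 |U_\pm-V_\pm|\le C\delta_jh_\pm\quad\text{on }\Omega(I_j).
\end{equation}
Hence $\|U(t)-V(t)\|_{L^p(jT,(j+1)T)}\le C'\delta_j$ for almost every $t$.
The sequence $(\delta_j)$ has $\ell^p$ norm $3^{1/p}\|U^0-V^0\|_{L^p}$, so
the bound in \eqref{lip} holds for almost every $t$. By continuity in
$L^1_\loc$ it holds for every $t$.

Taking $V=0$ shows that $U\in L^p(S_T)$. Next, put
$g_\pm=|U^0(x\mp t)|$. Proposition \ref{prop:main} on each $I_j$, with
$h=1+|U^0|$ and the same $M$, gives
\begin{equation}\label{strip}
 |U_\pm|\le K(1+g_\pm)\quad\text{on }S_T.
\end{equation}
Therefore
\[
 |U_+||U_-|\le K|U_+|+K^2(g_-+g_+g_-),
\]
and the right side is in $L^p(S_T)$ by \eqref{product}. Now \eqref{Nlip} with
$V=0$ gives $N(U)\in L^p(S_T)$, and Lemma \ref{lem:transport} gives
$U\in C([0,T];L^p)$.
\end{prf}

\begin{prf}{Theorem \ref{thm:null}}
Both null couplings satisfy \eqref{null}, so Theorem \ref{thm:general}
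applies for every $T$. The solutions for different $T$ agree by uniqueness.
Since $U$ and $N(U)$ are in $L^p(S_T)$, so are $P(\psi)$ and
$A_\mp\psi_\pm$. In the original variables this is the second condition in
\eqref{class}.
\end{prf}

\section{Global well-posedness for the non-null case}

Now let $P(\psi)=\frac12(|\psi_+|^2+|\psi_-|^2)$. This coupling does not
satisfy \eqref{null}. However, the bound \eqref{intrinsic} is independent of
the coupling, so for bounded spinor data we may replace $P$ by a coupling
that does.

\begin{prf}{Theorem \ref{thm:nonnull}}
Fix $T$ and $R$, and consider data with $\|U^0\|_{L^p}\le R$ and
$\|\psi^0\|_{L^\infty}\le R$. With $M$ as in \eqref{M}, put
\[
 b=R+mMe^{2mM},\qquad
 P_b(\psi)=\frac12\sum_\pm\big(\min\{|\psi_\pm|,b\}\big)^2.
\]
Then $P_b$ satisfies \eqref{null} with $L=b$. Apply \eqref{intrinsic} on each
$\Omega(I_j)$, with $h=1+|U^0|$ and $\rho_\pm=1$. It shows that every weak
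solution on $S_T$, for either of the couplings $P$ and $P_b$, satisfies
$|\psi_\pm|\le b$. In this range $P=P_b$, so the two problems have the same
weak solutions. Thus Theorem \ref{thm:general} for $P_b$ gives existence,
uniqueness, continuity in $L^p$ and \eqref{lip} for $P$. Being bounded,
$\psi$ also belongs to $C([0,T];L^\infty)$. Since $T$ is arbitrary, the
solution is global.

It remains to prove the Lipschitz estimate for $\psi$ in $L^\infty$. Let
$V_\pm=(\phi_\pm,B_\pm)$ be a second solution whose data obey the same
bounds. The difference $w_\pm=\psi_\pm-\phi_\pm$ solves
\[
 (\pt_t\pm\pt_x)w_\pm=iA_\mp w_\pm+F_\pm,\qquad
 F_\pm=i(A_\mp-B_\mp)\phi_\pm-imw_\mp.
\]
With $h$ and $\delta_j$ as in \eqref{local}, we have
$|F_\pm|\le(b+m)C\delta_jh_\mp$ on $\Omega(I_j)$. Since
$\delta_j\le\|U^0-V^0\|_{L^p}$, Lemma \ref{lem:modulus} and \eqref{cross}
give
\[
 \|w_\pm(t)\|_{L^\infty}\le\|w_\pm(0)\|_{L^\infty}
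 +\tfrac12(b+m)CM\|U^0-V^0\|_{L^p}
\]
for almost every $t\in[0,T]$, and then for every $t$ by continuity in
$L^1_\loc$.
\end{prf}

We finish by justifying the two points of interpretation made in Section 1.

\medskip
\noindent{\bf Remark (continuity in $L^\infty$).}
Let $u=U$ if $p=\infty$ in either theorem, and let $u=\psi$ if $p<\infty$ in
Theorem \ref{thm:nonnull}. Then \emph{$t\mapsto u(t)$ is continuous in the
norm of $L^\infty$ if and only if $u(0)$ has a uniformly continuous
representative.}

Indeed, by \eqref{strip} and the boundedness of $u$, the right side of the
equation for $u_\pm$ is at most $C(1+|U^0(x\pm t)|)$ on $S_T$. The integrals
of $|U^0|$ over short intervals are uniformly small, so
\[
 \big\|u_\pm(t)-u_\pm\big(s,\cdot\mp(t-s)\big)\big\|_{L^\infty}\to0
 \quad\text{as }t\to s.
\]
Thus $u$ is norm continuous at time $s$ if and only if
$\|u(s,\cdot+y)-u(s)\|_{L^\infty}\to0$ as $y\to0$, that is, if and only if
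$u(s)$ has a uniformly continuous representative. If this holds for $s=0$,
it holds for all $s$, by the Lipschitz estimates applied to $U^0$ and its
translates.

\medskip
\noindent{\bf Remark (the Lipschitz constant).}
Take any of the three couplings and let $I=[-2T,2T]$. Let $\psi^0_\pm=\beta$
and $A^0_\pm=c$ on $I$, where $\beta>0$ and $c\in\R$, and let the data vanish
outside $I$. For $c=0$, the solution $(\psi_\pm,A_\pm)$ on $\Omega(I)$ is
obtained from the ordinary differential equations left by dropping $\pt_x$
in \eqref{diag}. These conserve $|\psi_+|^2+|\psi_-|^2=2\beta^2$. For general
$c$, the solution on $\Omega(I)$ is $(e^{ict}\psi_\pm,A_\pm+c)$.

Compare the two solutions on $\{T\}\times[-T,T]$ and let $c\to0$. We find
that the constant in \eqref{lip} is at least $2^{-1/p}\beta T$. So for no $p$
and no $T$ is the solution map Lipschitz on the whole data space. For
$p=\infty$ the same example shows that, even on a fixed ball, the constant
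must grow with $T$.

\end{document}
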